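# A short proof of the norm principle for extended Clifford groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scavia recently proved the norm principle for the extended Clifford group $\Omega(q)$ of an even-dimensional quadratic form in characteristic different from 2. We give a shorter and more elementary proof. For a quadratic extension $L/F$, we show that $\Omega(q)(L)$ is generated by elements $g$ that commute with their Galois conjugates $\bar g$. For such an element, $g\bar g$ is an $F$-point realizing the norm. The proof uses no maximal tori, no general position argument and no $R$-equivalence, and it treats finite and infinite fields alike.

## 1. Introduction

Throughout, fields have characteristic different from 2, and quadratic spaces are finite-dimensional and nondegenerate. We prove the following theorem.

**Theorem A** (Scavia [S, Theorem 1.1]). *Let $q$ be a quadratic form of even dimension at least 4 over a field $F$. Let $\varphi\colon\Omega(q)\to T$ be an $F$-homomorphism from its extended Clifford group to a torus. Then, for every finite separable extension $L/F$,*
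$$N_{L/F}\big(\varphi(\Omega(q)(L))\big)\subset\varphi(\Omega(q)(F)).$$

### Previous work

The classical norm principles are Scharlau's, for similarity factors, and Knebusch's, for spinor norms [L, Chapter VII]. Gille [G] proved a norm principle for $R$-trivial elements and settled the case of number fields. Barquero and Merkurjev [BM] treated all reductive groups with no component of type $D_n$ ($n\ge4$), $E_6$ or $E_7$. Bhaskhar, Chernousov and Merkurjev [BCM] reduced Theorem A to quadratic extensions and proved several cases of it, including that of isotropic forms.

To my knowledge, the only previous proof in general is Scavia's. For a quadratic extension $L/F$ and a nonsquare multiplier $\lambda$ of $q_L$, it runs as follows.

1. A theorem of Vinroot gives a self-adjoint operator $A$ with $A^2=\lambda$.
2. A general position argument on the rational variety $R_{L/F}\mathrm{SO}(q_L)$ moves $A$ until $P=A\bar A$ has distinct eigenvalues, none with square $\lambda\bar\lambda$.
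3. An étale algebra with involution built from $P$ yields a maximal $F$-torus of $\mathrm{GO}^+(q)$ and an isometry $r$ such that $Ar$ lies in that torus.
4. A cohomological reformulation and Gille's theorem on $R$-equivalence finish the proof for infinite fields. Lang's theorem handles finite fields.

### What is new

We prove the following statement directly.

**Theorem B.** *Let $q$ be as in Theorem A, and let $L/F$ be a quadratic extension with conjugation $g\mapsto\bar g$. Then $\Omega(q)(L)$ is generated by elements $g$ such that $g\bar g=\bar gg$.*

The quadratic case of Theorem A follows at once. The map $g\mapsto N_{L/F}\varphi(g)=\varphi(g\bar g)$ is a homomorphism. If $g$ commutes with $\bar g$, then $g\bar g$ is fixed by conjugation, so it lies in $\Omega(q)(F)$.

We keep Scavia's idea of forming $P=A\bar A$ and correcting $A$ by an isometry $r$. The general position argument and the torus are replaced by three observations.

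- One may assume that $q$ is anisotropic over $F$. Then a one-line formula defines $r$, for *every* choice of $A$.
- The element $Ar$ commutes with its conjugate whatever the eigenvalues of $P$ are.
- For $\dim q=2n$, the inequality $2n^2>n(2n-1)$ gives a nonzero skew operator over $F$ that anticommutes with $A$. This operator lets us lift the commutation relation to $\Omega(q)$.

Besides the basic properties of $\Omega(q)$, the proof of Theorem B quotes only Witt cancellation and the Cartan–Dieudonné theorem. The reduction of Theorem A to quadratic extensions is [BCM, Theorem 2.7], which [S] quotes. We include a short proof of it in Section 5.

## 2. Notation and standard facts

Let $(V,q)$ be a quadratic space, with symmetric bilinear form $b$ satisfying $b(v,v)=q(v)$. Write $e^*$ for the adjoint of an operator $e$, and call $e$ *skew* if $e^*=-e$. A *similitude with multiplier* $\lambda$ is an operator $f$ with $f^*f=\lambda$, a nonzero scalar. If $\dim V=2n$, then $f$ is *proper* if $\det f=\lambda^n$. The proper similitudes form the group $\mathrm{GO}^+(q)$.

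A scalar $\lambda$ is a multiplier exactly when $\lambda q\simeq q$. So Witt cancellation [L, I.4] gives:

**(W)** If $\lambda$ is a multiplier of $V$ and of a nondegenerate subspace $U$, then it is a multiplier of $U^\perp$.

Let $\dim V=2n\ge4$, and let $Z$ be the center of the even Clifford algebra $C_0(q)$. The group $\Omega=\Omega(q)$ is an algebraic subgroup of the unit group of $C_0(q)$. We use the following standard properties; see [KMRT, §§13, 23] and [BCM, §§1–2].

**(Ω1)** The group $\Omega$ is connected reductive with derived group $\mathrm{Spin}(q)$, and there is a central extension
$$1\to R_{Z/F}\mathbb G_m\to\Omega\xrightarrow{\ \pi\ }\mathrm{PGO}^+(q)\to1.$$
By Hilbert's Theorem 90, $\pi$ maps $\Omega(K)$ onto $\mathrm{PGO}^+(q)(K)=\mathrm{GO}^+(q)(K)/K^\times$ for every field $K\supset F$. We say that $g$ *lifts* a proper similitude $f$ if $\pi(g)$ is the class of $f$. Two lifts of $f$ differ by a central element.

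**(Ω2)** The group $\Omega$ contains the even Clifford group, on which $\pi$ is induced by the vector representation. Thus an element of $\mathrm{Spin}(q)$ lifts its image in $\mathrm{SO}(q)$. Likewise, a product of an even number of anisotropic vectors lifts the product of the corresponding reflections.

In Sections 3 and 4, $L=F(\sqrt d)$ is a quadratic field extension, and a bar denotes Galois conjugation. On $\operatorname{End}_L(V_L)$, the bar commutes with $*$ and its fixed ring is $\operatorname{End}_F(V)$.

## 3. A similitude that commutes with its conjugate

The first lemma is the classical decomposition into binary forms with a given multiplier (compare [EL] and [S, Lemma 5.1]).

**Lemma 1.** *Let $\lambda$ be a nonsquare multiplier of a quadratic space over a field. Then the space has a self-adjoint operator $A$ with $A^2=\lambda$ whose eigenvalues $\pm\sqrt\lambda$ have equal multiplicities.*

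*Proof.* Suppose the space is nonzero. Choose $v$ with $q(v)\ne0$ and $w$ with $q(w)=\lambda q(v)$. Their Gram determinant $\lambda q(v)^2-b(v,w)^2$ is nonzero because $\lambda$ is not a square. So they span a nondegenerate plane.

On this plane put $Av=w$ and $Aw=\lambda v$. Then $A$ has characteristic polynomial $t^2-\lambda$, and it is self-adjoint since $b(Av,w)=\lambda q(v)=b(v,Aw)$. In particular $A^*A=\lambda$. By (W), $\lambda$ is a multiplier of the orthogonal complement of the plane, and we conclude by induction. ∎

The next proposition is the heart of the proof.

**Proposition 2.** *Let $(V,q)$ be a quadratic space over $F$, and let $\lambda\in L^\times\setminus L^{\times2}$ be a multiplier of $V_L$. Then there are an invertible skew operator $J\in\operatorname{End}_F(V)$ and a similitude $s$ of $V_L$ with multiplier $\lambda$ such that $J$, $s$ and $\bar s$ commute pairwise.*

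*Proof.* We may assume $V\neq0$. It suffices to find such a pair $(J,s)$ on *some* nonzero nondegenerate $F$-subspace $U\subset V$. Indeed, by (W) and induction on the dimension there is then a pair on $U^\perp$, and we take the direct sum.

If $q$ is isotropic, let $U$ be a hyperbolic plane. In a basis of isotropic vectors, take $J=\operatorname{diag}(1,-1)$ and $s=\operatorname{diag}(\lambda,1)$.

Assume now that $q$ is anisotropic over $F$, so that every subspace of $V$ is nondegenerate. Choose $A\in\operatorname{End}_L(V_L)$ as in Lemma 1, and write $\dim V=2n$.

*Step 1: there is a nonzero skew $J\in\operatorname{End}_F(V)$ with $AJ=-JA$.*

Let $\mathfrak s$ be the space of skew operators on $V$. Let $\mathfrak p\subset\mathfrak s_L$ be the subspace of operators that anticommute with $A$. Over $L(\sqrt\lambda)$, our quadratic space is the orthogonal sum of the two $n$-dimensional eigenspaces $V_+$ and $V_-$ of $A$. A skew operator anticommuting with $A$ consists of an arbitrary linear map $V_+\to V_-$ together with the negative of its adjoint. Hence $\dim_L\mathfrak p=n^2$, and
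$$\dim_F\mathfrak p=2n^2>n(2n-1)=\dim_F(\mathfrak s_L/\mathfrak s).$$
So $\mathfrak p\cap\mathfrak s$ contains some $J\neq0$. Since $\bar J=J$, it also anticommutes with $\bar A$.

*Step 2: a commutative algebra.*

Put $P=A\bar A$. Then $\bar P=\bar AA=P^*$ and $P\bar P=\bar PP=\lambda\bar\lambda$. By Step 1, $J$ commutes with $P$ and $\bar P$. So the algebra $B=L[J,P,\bar P]$ is commutative, and it is stable under $*$ and the bar. Moreover,
$$AeA^{-1}=e^*\qquad\text{for all }e\in B.\tag{1}$$
Indeed, both sides are $L$-algebra homomorphisms on $B$, and both send $J,P,\bar P$ to $-J,\bar P,P$.

The $F$-algebra $E=B\cap\operatorname{End}_F(V)$ is commutative and stable under $*$. Since $B$ is stable under the bar, $B=E\oplus\sqrt d\,E$.

*Step 3: an isometry over $F$ that acts on $B$ as $A$ does.*

The orthogonal complement of an $E$-submodule of $V$ is again a submodule. Since all subspaces are nondegenerate, we can write $V=Ev_1\perp\dots\perp Ev_m$. Define an $F$-linear map $r\colon V\to V$ by
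$$r(ev_i)=e^*v_i\qquad(e\in E).$$
We have $q(e^*v_i)=q(ev_i)$ because $ee^*=e^*e$. By anisotropy, $ev_i=0$ therefore implies $e^*v_i=0$. So $r$ is well defined, and it is an isometry. By construction $re=e^*r$ for $e\in E$. Extending scalars to $L$ gives
$$rer^{-1}=e^*\qquad\text{for all }e\in B.\tag{2}$$

*Step 4: the similitude.*

Put $s=Ar$, a similitude with multiplier $\lambda$. By (1) and (2), $s$ commutes with every element of $B$. Also
$$\bar s=\bar Ar=\lambda^{-1}\bar P s.$$
Thus $J$, $s$ and $\bar s$ all lie in the commutative algebra $B[s]$.

Finally, let $U=JV\ne0$. Since $\ker J=U^\perp$ meets $U$ trivially, $J$ is invertible on $U$. Since $s$ commutes with $J$, it preserves $U_L$. The restrictions of $J$ and $s$ form the required pair on $U$. ∎

## 4. Proof of Theorem B

Commuting elements of $\mathrm{SO}(q)$ can have anticommuting lifts in $\mathrm{Spin}(q)$. The operator $J$ rules this out.

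**Lemma 3.** *Let $(V,q)$ be a quadratic space of dimension $2n\ge4$ over an algebraically closed field $k$. Let $s,t$ be similitudes and $J$ an invertible skew operator, all three commuting pairwise. Then $s$ and $t$ are proper, and any lifts of them to $\Omega(k)$ commute.*

*Proof.* After scaling, we may assume that $s$ and $t$ are isometries.

Let $V_c$ be the generalized eigenspace of $J$ for $c\in k$. Then $V_0=0$. Since $J$ is skew, $V_c\perp V_{c'}$ unless $c+c'=0$. Choose one element from each pair $\{c,-c\}$ of eigenvalues. Let $W$ be the sum of the corresponding spaces $V_c$, and let $W'$ be the sum of the others. Then $V=W\oplus W'$, and both summands are totally isotropic and stable under $s$ and $t$.

The form $b$ identifies $W'$ with the dual of $W$. So the isometries preserving both summands form a copy of $\mathrm{GL}(W)$, acting on $V$ with determinant 1. In particular, $s$ and $t$ are proper.

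Let $H$ be the centralizer of $s$ in $\mathrm{GL}(W)$. It contains $t$. It is connected, being a nonempty Zariski open subset of a linear subspace of $\operatorname{End}(W)$.

Fix a preimage $\tilde s\in\mathrm{Spin}(q)(k)$ of $s$. The conjugation action of $\mathrm{Spin}(q)$ on itself factors through $\mathrm{SO}(q)$. Hence $h\mapsto\tilde h\tilde s\tilde h^{-1}$, where $\tilde h$ is either preimage of $h$, is a morphism from $H$ to the two-point set $\{\pm\tilde s\}$. It is constant because $H$ is connected. Comparing $h=1$ with $h=t$ gives $\tilde t\tilde s=\tilde s\tilde t$. All other lifts to $\Omega(k)$ differ from these by central elements. ∎

*Proof of Theorem B.* Let $\Delta\subset\Omega(L)$ be the subgroup generated by the elements that commute with their conjugates. It contains $\Omega(F)$ and the center of $\Omega(L)$.

We first show that $\Delta$ contains every lift of every element of $\mathrm{SO}(q)(L)$. By the Cartan–Dieudonné theorem [L, I.7], such an element is a product of an even number of reflections. By (Ω2), it is therefore enough to show that $ww'\in\Delta$ for all anisotropic $w,w'\in V_L$.

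Write $w=x+\sqrt d\,y$ with $x,y\in V$. Since $q(w)\neq0$, the space $Fx+Fy$ contains an anisotropic vector $v$. In the Clifford algebra, $x^2$, $y^2$ and $xy+yx$ are scalars. So $wv$ and its conjugate $\bar wv$ both lie in $L+Lxy$, and they commute. Thus $wv\in\Delta$. Likewise $v'w'\in\Delta$ for some anisotropic $v'\in V$. Since $v'v\in\Omega(F)$,
$$ww'=(wv)\,(v'v)^{-1}\,(v'w')\in\Delta.$$

Now let $g\in\Omega(L)$ be arbitrary. It lifts a proper similitude $f$ of $V_L$, say with multiplier $\lambda$. If $\lambda=c^2$ with $c\in L^\times$, then $g$ also lifts $c^{-1}f\in\mathrm{SO}(q)(L)$, so $g\in\Delta$.

Otherwise, take $J$ and $s$ from Proposition 2, and apply Lemma 3 with $t=\bar s$ over an algebraic closure of $L$. It shows that $s$ is proper, so $s$ has a lift $h\in\Omega(L)$. Since $\bar h$ lifts $\bar s$, it also shows that $h\bar h=\bar hh$. Hence $h\in\Delta$. The element $gh^{-1}$ lifts $fs^{-1}\in\mathrm{SO}(q)(L)$, so it lies in $\Delta$ too. Therefore $g\in\Delta$. ∎

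As explained in the introduction, this proves Theorem A for quadratic extensions of any base field.

## 5. Proof of Theorem A

We follow the Sylow argument of [BCM, Theorem 2.7]. Let $\operatorname{Sn}(q)\subset F^\times$ be the group of spinor norms, that is, of products of an even number of nonzero values of $q$. It contains $F^{\times2}$. We use two textbook theorems about a finite extension $K/F$.

- **Springer** [L, VII.2]. If $[K:F]$ is odd, then quadratic forms over $F$ that become isometric over $K$ are isometric over $F$.
- **Knebusch** [L, VII.5]. One has $N_{K/F}(\operatorname{Sn}(q_K))\subset\operatorname{Sn}(q)$.

They have the following well-known consequence.

**Lemma 4.** *If $[K:F]$ is odd, then a class $\xi\in H^1(F,\mathrm{Spin}(q))$ that becomes trivial over $K$ is trivial.*

*Proof.* By Springer's theorem, $\xi$ has trivial image in $H^1(F,\mathrm O(q))$. Since $\det\colon\mathrm O(q)(F)\to\{\pm1\}$ is onto, it also has trivial image in $H^1(F,\mathrm{SO}(q))$. Consider the exact sequence
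$$\mathrm{SO}(q)(F)\to F^\times/F^{\times2}\to H^1(F,\mathrm{Spin}(q))\to H^1(F,\mathrm{SO}(q)),$$
whose first map is the spinor norm. It shows that $\xi$ comes from some $c\in F^\times$. The same sequence over $K$ gives $c\in\operatorname{Sn}(q_K)$. By Knebusch's theorem, $c^{[K:F]}\in\operatorname{Sn}(q)$. As $[K:F]$ is odd, $c\in\operatorname{Sn}(q)$, so $\xi$ is trivial. ∎

*Proof of Theorem A.* Every homomorphism from $\Omega$ to a torus factors through the torus $\Omega/\mathrm{Spin}(q)$, and norms commute with homomorphisms of tori. So we may assume that $\varphi$ is the quotient map onto $T=\Omega/\mathrm{Spin}(q)$. For each field $K\supset F$ we then have an exact sequence
$$\Omega(K)\xrightarrow{\ \varphi\ }T(K)\xrightarrow{\ \partial\ }H^1(K,\mathrm{Spin}(q)).$$

Let $g\in\Omega(L)$ and $t=N_{L/F}\varphi(g)$. Choose a finite Galois extension $M/F$ containing $L$, and let $K$ be the fixed field of a Sylow 2-subgroup of $\operatorname{Gal}(M/F)$. Then $[K:F]$ is odd. We have $L\otimes_FK\simeq\prod_iL_i$ for fields $K\subset L_i\subset M$. Each $L_i/K$ is a tower of quadratic extensions, because $\operatorname{Gal}(M/K)$ is a 2-group.

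Let $g_i$ be the image of $g$ in $\Omega(L_i)$. Applying the quadratic case at each step of each tower gives
$$t_K=\prod_iN_{L_i/K}\,\varphi(g_i)\in\varphi(\Omega(K)).$$
So $\partial(t)$ becomes trivial over $K$. By Lemma 4 it is trivial, which means that $t\in\varphi(\Omega(F))$. ∎

## 6. Complement: the toral factorization

This section is not needed for Theorem A. Scavia's intermediate result [S, Theorem 1.2] says that, for $F$ infinite and $L/F$ quadratic, every $f\in\mathrm{GO}^+(q)(L)$ lies in $\mathrm{SO}(q)(L)\cdot S(L)$ for some maximal $F$-torus $S\subset\mathrm{GO}^+(q)$. It also follows from Proposition 2, with no assumption that $F$ is infinite.

If the multiplier $\lambda$ of $f$ is a square, any $S$ will do, since $S$ contains the scalars. Otherwise take $J$ and $s$ from Proposition 2. We may assume that they are diagonalizable over an algebraic closure. In characteristic 0, replace them by their semisimple parts. In characteristic $p$, replace them by $J^m$ and $\lambda^{(1-m)/2}s^m$, where $m$ is a large power of $p$.

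The common centralizer $G$ of $J,s,\bar s$ in $\mathrm{GO}^+(q)$ is defined over $F$. Over the algebraic closure, it lies in the stabilizer $\mathbb G_m\times\mathrm{GL}(W)$ of the subspaces $W,W'$ from Lemma 3. It equals $\mathbb G_m\times\prod_j\mathrm{GL}(W_j)$, where the $W_j$ are the joint eigenspaces of $J,s,\bar s$ in $W$. So $G$ is connected reductive of maximal rank, and $s$ is central in it. Any maximal $F$-torus $S$ of $G$ therefore satisfies $s\in S(L)$, and $f=(fs^{-1})s$ is the required factorization.
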